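\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\No}{N^{\circ}}
\newcommand{\dn}{d^{\circ}}

\begin{document}
\title{Connected dominating set of a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected dominating set of a graph is a vertex set that induces a connected subgraph and contains a neighbour of every other vertex. We prove that every $n$-vertex triangulation of any surface has a connected dominating set of size at most $(3n-4)/7$. The best previous bound was $10n/21$, even in the plane. We also construct $4$-connected plane triangulations that need $12(n-2)/35$ vertices, which disproves a conjecture of Noguchi and Zamfirescu.
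\end{abstract}

\section{Introduction}

All graphs are finite and simple. A set $X$ of vertices of a graph $G$ is a \emph{connected dominating set} if $G[X]$ is connected and every vertex outside $X$ has a neighbour in $X$. The minimum size of such a set is denoted by $\gamma_c(G)$. If $G$ is connected and has $n\ge3$ vertices, then $n-\gamma_c(G)$ is the maximum number of leaves in a spanning tree of $G$.

A \emph{triangulation} is the graph of a simplicial triangulation of a closed connected surface, so it has at least four vertices. A graph is \emph{locally $2$-connected} if the neighbourhood of each vertex induces a $2$-connected graph, which by convention has at least three vertices. Triangulations are locally $2$-connected, since every neighbourhood has a spanning cycle.

We study how large $\gamma_c$ can be for an $n$-vertex triangulation, and begin with the known bounds.

For the plane, a theorem of Albertson, Berman, Hutchinson, and Thomassen~\cite{ABHT} from 1990 gives $\gamma_c\le n/2-1$. More than thirty years later, Bose, Dujmovi\'c, Houdrouge, Morin, and Odak~\cite{BDHMO} improved this to $10n/21$, which has remained the best upper bound. Bradshaw, Masa\v{r}\'ik, Novotn\'a, and Stacho~\cite{BMNS} and Bryant and Pavelescu~\cite{BP} asked whether $n/3$ vertices suffice. Enami, Matsumoto, and Yashima~\cite{EMY} showed that $7n/18-2/3$ vertices may be needed.

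For other surfaces, the bound $n/2-1$ follows from a theorem of Chen, Ren, and Shan~\cite{CRS}, which applies whenever all neighbourhoods are connected. For Euler genus $g$, the bound $10n/21+O(\sqrt{gn})$ is proved in~\cite{BDHMO}.

Our main theorem lowers the coefficient from $10/21\approx0.476$ to $3/7\approx0.429$ and removes the dependence on the surface.

\begin{theorem}\label{main0}
Every connected, locally $2$-connected graph $G$ on $n$ vertices satisfies $\gamma_c(G)\le(3n-4)/7$. In particular, every $n$-vertex triangulation of a surface has a spanning tree with at least $(4n+4)/7$ leaves.
\end{theorem}

The octahedron attains this bound. Squares of paths have connected neighbourhoods and $\gamma_c=n/2-O(1)$, so local $2$-connectivity cannot be weakened to local connectivity.

For $4$-connected plane triangulations, Noguchi and Zamfirescu~\cite{NZ}, working on a problem of Ozeki, found examples in which no spanning tree has more than $2n/3$ leaves. They suspected that this bound is tight, that is, that $2n/3$ leaves can always be achieved. A small configuration that is extremal in our proof of Theorem~\ref{main0} shows that this is false, even asymptotically.

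\begin{theorem}\label{four}
For every $k\ge2$ there is a $4$-connected plane triangulation $G$ on $35k+2$ vertices with $\gamma_c(G)\ge12k$.
\end{theorem}

We do not determine the optimal coefficients. For plane triangulations the optimum now lies in $[7/18,3/7]$, and for $4$-connected ones it lies in $[12/35,3/7]$.

A closely related problem asks for a large induced subgraph of a plane graph that is \emph{outerplane}, meaning that in the inherited drawing all of its vertices lie on the infinite face. Angelini, Evans, Frati, and Gudmundsson~\cite{AEFG} found one with $n/2$ vertices and applied it to simultaneous embeddings. The bound of~\cite{BDHMO} corresponds to $11n/21$ vertices. We obtain $4n/7$ in Corollary~\ref{outer}.

The method is that of Gu, Kierstead, Oum, Qi, and Zhu~\cite{GKOQZ} for $3$-degenerate induced subgraphs of planar graphs. They delete some vertices in order to collect others for free, and they measure progress by a potential that treats boundary vertices differently from interior ones. Their key step is to correct this potential by the packing number of exposed octahedral configurations, which lets the induction go past the constant that the octahedron would otherwise impose. We use the same correction. Peeling a triangulation with a linear potential, and discarding boundary vertices that have at most one interior neighbour, already appear in~\cite{BDHMO}. Amortized growth of a tree with many leaves goes back at least to Kleitman and West~\cite{KW}.

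Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:main} states the technical theorem that we prove by induction. Section~\ref{sec:setup} introduces our reductions and controls the octahedra that they create. Sections~\ref{sec:degrees} and~\ref{sec:three} restrict the structure of a smallest counterexample, and Section~\ref{sec:final} shows that there is none. Theorem~\ref{four} is proved in Section~\ref{sec:four}, which can be read independently.

\section{Notation}\label{sec:notation}

We write $N(v)$ for the neighbourhood of $v$ and $d(v)$ for its degree. We work with a graph $G$ together with a set $B\subseteq V(G)$ of \emph{boundary} vertices. The vertices of $I=V(G)-B$ are \emph{interior}. Let $\No(v)=N(v)\cap I$ and $\dn(v)=|\No(v)|$. An interior vertex is \emph{shared} if it has at least two boundary neighbours.

Boundary vertices represent vertices that are already dominated. No embedding is used in the proof of Theorem~\ref{main0}.

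\section{Main result}\label{sec:main}

\begin{definition}
A \emph{patch} is a pair $P=(G,B)$, where $B$ is a possibly empty clique of $G$, such that
\begin{enumerate}[label=(P\arabic*)]
\item every component of $G-B$ has a neighbour in $B$;
\item $G[N(u)]$ is $2$-connected for every $u\in I$;
\item for all $v\in B$ and $x\in V(G)$, every component of $G[\No(v)-\{x\}]$ contains a shared vertex.
\end{enumerate}
A \emph{guard set} of $P$ is a set $X\subseteq V(G)$ such that every interior vertex has a neighbour in $X$ and every component of $G[X]$ meets $B$. Let $f(P)$ be the minimum size of a guard set.
\end{definition}

By (P1), $V(G)$ is a guard set, so $f(P)$ is defined. We often use the following consequence of (P2).
\begin{equation}\label{two}
\text{If $u\in I$ and $v\in N(u)$, then $v$ has at least two neighbours in $N(u)$.}
\end{equation}
In particular, the neighbours of an interior vertex of degree $3$ form a triangle.

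We would like to prove that $14f(P)\le6|I|+3|B|$. This fails by one for the octahedron with a triangle as its boundary, so a correction is needed.

\begin{definition}
A \emph{core} is a triangle $T=\{x,y,z\}$ of interior vertices for which there are distinct vertices $a,b,c\notin T$, called its \emph{tips}, with
\[
N(y)=\{x,z,a,c\},\qquad N(z)=\{x,y,a,b\},
\]
and either $N(x)=\{y,z,b,c\}$, or $d(x)=5$ and $N(x)=\{y,z,b,c,e\}$ with $e\ne a$. In the first case $T$ is \emph{octahedral}. A \emph{special triangle} is an octahedral core whose tips all lie in $B$. It is \emph{isolated} if its tips have no interior neighbours outside $T$.
\end{definition}

By \eqref{two}, $ab$ and $ac$ are edges. If $T$ is octahedral, then $bc$ is an edge and the three tips play symmetric roles. Otherwise $eb$ and $ec$ are edges. A special triangle is a component of $G-B$, so distinct special triangles are disjoint.

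Let $\tau(P)$ be the maximum number of special triangles whose sets of tips are pairwise disjoint, and let
\[
\Phi(P)=6|I|+3|B|+\tau(P).
\]

\begin{theorem}\label{main}
Every patch $P$ satisfies $14f(P)\le\Phi(P)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main0} from Theorem~\ref{main}]
Let $B$ be any triangle of $G$. Then (P1) and (P2) hold. For $v\in B$ and $x\in V(G)$, the graph $G[N(v)-\{x\}]$ is connected and meets $B$, which gives (P3). As $\tau\le1$, there is a guard set $X$ with $14|X|\le6(n-3)+10$. Since $n\ge4$, the set $X$ is nonempty. Each component of $G[X]$ meets the clique $B$, so $G[X]$ is connected and $X$ also dominates $B$.
\end{proof}

\begin{corollary}\label{outer}
Every plane graph on $n\ge4$ vertices has an induced outerplane subgraph with at least $(4n+4)/7$ vertices.
\end{corollary}
\begin{proof}
Add edges to obtain a triangulation $G$, and choose $X$ as above with $B$ the outer triangle. Since $G[X]$ is connected and meets $B$, it lies in the infinite face of $G-X$. Every vertex of $G-X$ has a neighbour in $X$, and so is incident with that face.
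\end{proof}

\section{Setup of the proof}\label{sec:setup}

We use three operations on a patch. In each of them $v$ is a boundary vertex.
\begin{itemize}
\item To \emph{take} $v$, delete $v$, move $\No(v)$ to the boundary, and add edges to make the new boundary a clique. This \emph{exposes} the vertices of $\No(v)$.
\item To \emph{cut} an edge $vu$, delete it. This is allowed if $u\in I$, $d(u)\ge4$, and $u$ and $v$ have no common interior neighbour.
\item To \emph{collect} $v$, delete $v$. This is allowed if $\No(v)=\emptyset$. It is also allowed if $\No(v)=\{u\}$ and $d(u)\ge4$; then we first cut $vu$, and this counts as a cut.
\end{itemize}

\begin{lemma}\label{ops}
Each operation turns a patch $P$ into a patch $P'$. Moreover $f(P)\le f(P')+1$ if a vertex is taken, and $f(P)\le f(P')$ otherwise.
\end{lemma}
\begin{proof}
Deleting a boundary vertex with no interior neighbour affects none of (P1)--(P3). Suppose that $vu$ is cut. The neighbours of $v$ in $N(u)$ lie in $B$, so they form a clique. Deleting such a vertex from a $2$-connected graph on at least four vertices leaves a $2$-connected graph. No other interior vertex is adjacent to both $u$ and $v$, so (P2) is preserved. By \eqref{two}, $u$ is still shared, and $u$ was an isolated vertex of $G[\No(v)]$. Hence (P1) and (P3) are preserved. In both cases a guard set of $P'$ is a guard set of $P$.

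Now suppose that $v$ is taken. The remaining interior vertices keep their neighbours, so (P1) and (P2) hold. For (P3), let $w$ be a boundary vertex of $P'$, let $x$ be a vertex of $P'$, and let $C$ be a component of the graph induced by $\No(w)-\{x\}$ in $P'$. If $w\in B$, then either $C$ was already such a component in $P$, or a vertex of $C$ has an exposed neighbour. Either way $C$ contains a shared vertex. If $w$ is exposed, then $G[N(w)-\{x\}]$ is connected and contains $v$, so it has an edge leaving $C$. The other end of this edge is not $v$, and hence is a boundary vertex of $P'$ other than $w$.

Finally, let $X$ be a guard set of $P'$. Every vertex of $X$ is joined to the boundary of $P'$ by a path in $G[X]$, and each boundary vertex of $P'$ lies in $B\cup N(v)$. So $X\cup\{v\}$ is a guard set of $P$.
\end{proof}

A \emph{play} is a nonempty sequence of operations. For a play from $P$ to $P'$, let
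\begin{itemize}[nosep]
\item $k$ be the number of vertices taken and $j$ the number of cuts;
\item $\mu$ be the number of vertices exposed plus the number of vertices collected;
\item $\rho$ be the number of exposed vertices that are still present in $P'$.
\end{itemize}
A vertex that is exposed and later collected counts twice in $\mu$. Define the \emph{slack} of $P$ by $\sigma(P)=\Phi(P)-14f(P)$. Each vertex that is taken, exposed, or collected lowers $6|I|+3|B|$ by $3$. So Lemma~\ref{ops} gives
\begin{equation}\label{basic}
\sigma(P)\ge\sigma(P')+3\mu-11k-\bigl(\tau(P')-\tau(P)\bigr).
\end{equation}
A special triangle of $P'$ is \emph{new} if it is not special in $P$. The difference $\tau(P')-\tau(P)$ is at most the maximum number of new special triangles with pairwise disjoint sets of tips.

\begin{observation}\label{back}
Let $T$ be an octahedral core of $P'$. If at most one edge incident with $T$ was cut, then $T$ is a core of $P$ with the same tips. If none was cut, then $T$ is octahedral in $P$.
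\end{observation}

Indeed, a vertex that stays interior loses neighbours only through cuts. Also, no edge from a tip to $T$ can have been cut, as its ends would have had a common neighbour in $T$.

Suppose that Theorem~\ref{main} fails. The \emph{size} of a patch is its number of vertices plus its number of edges with an interior end. Let $P_0$ be a counterexample of minimum size, so that $\sigma(P_0)\le-1$. Call a patch \emph{small} if its size is at most that of $P_0$. Every operation reduces the size. Thus a play from a small patch ends in a small patch $P'$ with $\sigma(P')\ge0$.

We shall need information about $P_0$ and also about smaller patches of slack $0$ or $1$.

\begin{lemma}\label{oct}
Let $P$ be small with $\sigma(P)\le1$. Then every octahedral core with a boundary tip is special.
\end{lemma}
\begin{proof}
Suppose that an octahedral core $T$ has tips $a,b,c$ with $a\in B$ and $c\in I$. Let $O$ be the set of interior vertices outside $T\cup\{a,b,c\}$ that are adjacent to a tip. Take a boundary tip and then a second tip, and collect the vertices of $T$. No edge is cut, so every new special triangle has an exposed tip. In \eqref{basic}, the two takes and the vertices of $T$ contribute $18-22=-4$. After allowing for the change in $\tau$, every other exposure contributes at least $2$, and it contributes $3$ if the exposed vertex is later removed.

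If three vertices outside $T$ are exposed, then $\sigma(P)\ge2$. If all of $O$ is exposed, then we also collect the third tip without a cut. Now $c$ has been exposed and removed, so $\sigma(P)\ge-4+3+3=2$.

One of these two situations can be arranged. If $b\in I$, then $b$ and $c$ are exposed, and we can choose the second tip so that $\min\{1,|O|\}$ vertices of $O$ are exposed. If $b\in B$, then any two tips can be taken, so we can expose $c$ and $\min\{2,|O|\}$ vertices of $O$.
\end{proof}

\begin{lemma}\label{core}
Let $P$ be small with $\sigma(P)\le1$. Then every core with a boundary tip is an isolated special triangle.
\end{lemma}
\begin{proof}
Let $T$ be such a core, labelled as in the definition. Consider a play without cuts that takes two vertices, exposes and collects all of $T$, exposes $\alpha$ other vertices, and collects $\beta$ other vertices. By Observation~\ref{back} and Lemma~\ref{oct}, all three tips of a new special triangle are exposed. Hence
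\[
\sigma(P)\ge-4+3\alpha+3\beta-\lfloor\alpha/3\rfloor,
\]
and so $\alpha+\beta\le1$.

We can take both vertices of $\{a,b\}$, or of $\{a,c\}$, whenever that pair meets $B$. We can take $b$ and $c$ if both lie in $B$. After any of these choices no vertex in $T$ or adjacent to $T$ is interior, so $T$ can be collected without cuts. Let $O$ be the set of interior vertices outside $T$ that are adjacent to a tip. It contains all interior tips.

If two tips are interior, then we get $\alpha\ge2$. If exactly one tip is interior, then both $\{a,b\}$ and $\{a,c\}$ can be taken, and each exposes that tip. If no tip is interior, then every pair of tips can be taken. So in the last two cases we get $\alpha\ge2$ when $|O|\ge2$. When $|O|=1$, we expose $O$ and collect the third tip, and get $\alpha+\beta=2$.

Thus $O=\emptyset$. If $T$ is not octahedral, then $e\in B$. Taking $a$ and $e$ and collecting $T$, $b$, and $c$ gives $\beta=2$. So $T$ is an isolated special triangle.
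\end{proof}

\begin{lemma}\label{new}
Let $P$ be small with $\sigma(P)\le1$, and consider a play from $P$ to $P'$. Every new special triangle has three exposed tips or is incident with at least two of the edges that were cut. Consequently,
\begin{equation}\label{count}
\sigma(P)\ge\sigma(P')+3\mu-11k-\lfloor\rho/3\rfloor-\lfloor j/2\rfloor.
\end{equation}
\end{lemma}
\begin{proof}
A new special triangle incident with at most one such edge is a core of $P$ by Observation~\ref{back}. It is not special in $P$, so by Lemma~\ref{core} its tips are interior in $P$.
\end{proof}

Two kinds of play occur repeatedly. A \emph{single reduction} is a play with $k=1$, $\mu\ge4$, and $j\le1$ that collects an exposed vertex. A \emph{double reduction} is a play with $k=2$, $\mu\ge8$, and $j\le3$ that collects at least two vertices and that takes or collects some exposed vertex. Call a patch \emph{tight} if it is small and its slack is at most $0$. In particular, $P_0$ is tight.

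\begin{corollary}\label{red}
A tight patch has no single reduction and no double reduction with $j\le1$. The patch $P_0$ has no double reduction.
\end{corollary}
\begin{proof}
A single reduction has $\rho\le\mu-2$, so \eqref{count} gives $\sigma(P)\ge1$. A double reduction has $\rho\le\mu-3$, so \eqref{count} gives $\sigma(P)\ge1-\lfloor j/2\rfloor$.
\end{proof}

\section{Degrees near the boundary}\label{sec:degrees}

Throughout this section $P=(G,B)$ is a tight patch.

\begin{lemma}\label{d3}
No interior vertex of degree $3$ has a boundary neighbour, and $\dn(v)\ge2$ for every $v\in B$.
\end{lemma}
\begin{proof}
Suppose that $u\in I$ has degree $3$ and a boundary neighbour $v$, chosen with $\dn(v)$ maximum. As $N(u)$ is a triangle, $u$ can be collected without a cut once any neighbour is taken. We find a single reduction, contrary to Corollary~\ref{red}.

If $\dn(v)\ge3$, then take $v$ and collect $u$. If $\dn(v)=1$, then $N(u)\subseteq B$; take $v$ and collect $u$ and its other two neighbours. If $\dn(v)=2$, then $u$ has another boundary neighbour $w$, and $\dn(w)\le2$. Take $v$ and collect $u$ and $w$. This can fail only if $w$ has a second interior neighbour $u'$ of degree $3$, and then we take $w$ and collect $u$ and $u'$ instead.

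It follows that a vertex $v\in B$ with $\dn(v)\le1$ could be collected. By \eqref{count}, this would give $\sigma(P)\ge3$.
\end{proof}

\begin{lemma}\label{d4a}
If $v\in B$ has an interior neighbour $u$ of degree $4$, then $\dn(v)=2$.
\end{lemma}
\begin{proof}
Suppose that $\dn(v)\ge3$, and take $v$. By \eqref{two}, $u$ has at most one interior neighbour left. Collecting $u$ would complete a single reduction, so this neighbour $u'$ exists and has degree $3$. By Lemma~\ref{d3}, $N(u')=\{u,p,q\}$ is a triangle of interior vertices of $P$. Then $N(u)=\{v,u',p,q\}$, and $v$ is adjacent to $p$ and $q$ by \eqref{two}.

Let $S_p$ and $S_q$ be the sets of interior neighbours of $p$ and $q$, other than $u'$, after $v$ is taken. Taking $p$ next and collecting $u$ and $u'$ gives a play without cuts in which
\[
\mu=\dn(v)+|S_p|+3.
\]
By Corollary~\ref{red}, $|S_p|\le1$. Moreover $S_p$ has no vertex of degree $3$, since that vertex could be collected too. The same holds for $S_q$. So we can extend the play by collecting $q$, with at most one cut. Corollary~\ref{red} now gives $\dn(v)=3$ and $S_p=\emptyset$, and by symmetry $S_q=\emptyset$.

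Thus $\No(v)=\{u,p,q\}$, and $\{u,u',p,q\}$ is a component of $G-B$. By (P3) we may assume that $p$ has a boundary neighbour $w\ne v$. Starting again from $P$, take $w$ and $p$, and collect $q,u,u',v$. This is a double reduction without cuts, a contradiction.
\end{proof}

\begin{lemma}\label{d4}
Every interior vertex of degree $4$ with a boundary neighbour lies in a special triangle.
\end{lemma}
\begin{proof}
Let $u$ be such a vertex. Each boundary neighbour of $u$ has exactly two interior neighbours by Lemma~\ref{d4a}. So by \eqref{two}, $u$ has at least two boundary neighbours. If one of them is adjacent to all of $\No(u)$, then we take it and collect $u$ and another of them. This is allowed by Lemma~\ref{d3}, and it is a single reduction.

So no boundary neighbour of $u$ is adjacent to all of $\No(u)$. By \eqref{two}, this forces $N(u)=\{v,w,p,q\}$ with $v,w\in B$ and
\[
\No(v)=\{u,p\},\qquad\No(w)=\{u,q\},\qquad pq\in E(G).
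\]

Suppose that $d(q)\ge5$. Take $v$ and collect $u$ and $w$, cutting $uq$ and $wq$. Here $\mu=4$, so \eqref{basic} shows that there is a new special triangle. As $\rho=1$, Lemma~\ref{new} shows that it contains $q$. Write it as $\{q,y,z\}$, where the tip $p$ is adjacent to $y$. The tip $a$ adjacent to $y$ and $z$ belongs to $B$. In $P$ we have $N(y)=\{q,z,p,a\}$ and $aq\notin E(G)$, so $ap\in E(G)$ by \eqref{two}. Then $\dn(a)\ge3$, contrary to Lemma~\ref{d4a}.

Hence $d(q)=4$, and by symmetry $d(p)=4$. Let $N(p)=\{v,u,q,s\}$. Since $vq\notin E(G)$, \eqref{two} gives $vs\in E(G)$, so $s\in B$. Also $s\ne w$, so $su\notin E(G)$, and \eqref{two} gives $sq\in E(G)$. Thus $\{u,p,q\}$ is special, with tips $v,w,s$.
\end{proof}

\begin{lemma}\label{t2}
Suppose that $P$ has no special triangle, and let $r\in B$ have exactly two interior neighbours $s$ and $t$. Then $\sigma(P)=0$, and one of the following holds.
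\begin{enumerate}
\item One of $s,t$ is a tip of an octahedral core.
\item There are distinct $h,p,q\in I-\{s,t\}$ and distinct $w,w'\in B-\{r\}$ such that $\No(w)=\{s,p\}$, $\No(w')=\{t,q\}$, and
\[
N(h)=\{s,t,p,q\},\quad N(s)=\{r,w,t,h,p\},\quad N(t)=\{r,w',s,h,q\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{d3} and~\ref{d4}, every interior vertex with a boundary neighbour has degree at least $5$.

\medskip\noindent
\emph{Case 1: Some boundary neighbour $w$ of $s$ or $t$ has $\dn(w)\ge3$.}
Say $w$ is adjacent to $s$. Take $w$ and collect $r$. Then $\mu=\dn(w)+1$, $\rho=\dn(w)$, and $j\le1$. By \eqref{count}, $\dn(w)=3$ and $\sigma(P)=0$. By \eqref{basic} there is a new special triangle $T$, and by Lemma~\ref{new} its tips are the vertices of $\No(w)$. If $t\in T$, then $r$ is the only boundary neighbour of $t$ in $P$, so $r$ has at most one neighbour in $N(t)$, contrary to \eqref{two}. Hence no edge incident with $T$ was cut, and (a) holds.

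\medskip\noindent
\emph{Case 2: Every boundary neighbour of $s$ or $t$ has exactly two interior neighbours.}
By \eqref{two}, each of $s,t$ has a neighbour in $B-\{r\}$. If only one vertex $w$ of $B-\{r\}$ were adjacent to $s$ or $t$, then $t$ would separate $\{r,w\}$ from the rest of $G[N(s)]$, contrary to (P2). So there are two such vertices $w,w'$.

Take $r$ and collect $w$ and $w'$, and let $P'$ be the resulting patch. Here $\mu=4$, $\rho=2$, and $j\le2$. By \eqref{count}, $\sigma(P)=\sigma(P')=0$. By \eqref{basic} and Lemma~\ref{new}, two edges were cut and both are incident with a new special triangle $T$.

A vertex of $T$ incident with neither of these edges has degree $4$ in $P$. It therefore has no neighbour in $B$, and the two tips adjacent to it are $s$ and $t$. So there is exactly one such vertex $h$. Write $T=\{h,p,q\}$ with $p$ adjacent to $s$ and $q$ adjacent to $t$. We may assume that $wp$ and $w'q$ were cut. Applying \eqref{two} to $p$ and $q$ gives $\No(w)=\{s,p\}$ and $\No(w')=\{t,q\}$.

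Since $P'$ is tight, $T$ is isolated in $P'$ by Lemma~\ref{core}. So $\No(s)=\{t,h,p\}$ and $\No(t)=\{s,h,q\}$ in $P$. Any further boundary neighbour of $s$ or $t$ would have at most one interior neighbour in $P'$, contrary to Lemma~\ref{d3}. Thus (b) holds.
\end{proof}

\section{Boundary vertices have three interior neighbours}\label{sec:three}

In this section and the next, $P_0=(G,B)$, and all notation refers to $P_0$ unless we say otherwise. For $v\in B$, let $P_v$ be the patch obtained by taking $v$.

\begin{lemma}\label{prop}
The following hold for all distinct $v,w\in B$.
\begin{enumerate}
\item There is no special triangle, and every vertex of $\No(v)$ has degree at least $5$.
\item $\dn(v)=3$.
\item $|\No(v)\cap\No(w)|\le1$.
\item $G[\No(v)]$ is connected and contains at least two shared vertices.
\item $P_v$ has no special triangle, and $\sigma(P_v)\le1$.
\item No vertex of $\No(v)$ is a tip of a core.
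\end{enumerate}
\end{lemma}
\begin{proof}
(a) A special triangle $T$ is isolated by Lemma~\ref{core}. Take two tips, and collect $T$ and the third tip. Then $k=2$ and $\mu=7$. No new special triangle arises and the tips of $T$ are gone, so $\tau$ drops by at least one. Now \eqref{basic} gives $\sigma(P_0)\ge0$, a contradiction. The second claim follows from Lemmas~\ref{d3} and~\ref{d4}.

\medskip\noindent
(b) Lemmas~\ref{d3} and~\ref{t2} give $\dn(v)\ge3$. If $\dn(v)\ge4$, then taking $v$ gives $\sigma(P_0)\ge0$ by \eqref{count}.

\medskip\noindent
(c) Otherwise take $v$ and collect $w$. Then $\mu=4$, $\rho=3$, and $j\le1$, so \eqref{count} gives $\sigma(P_0)\ge0$.

\medskip\noindent
(d) If $G[\No(v)]$ is disconnected, then it has an isolated vertex $u$. Cutting $vu$ gives $\sigma(P_0)\ge0$ by \eqref{count}. So it is connected. It contains a shared vertex by (P3), and applying (P3) with that vertex as $x$ gives a second one.

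\medskip\noindent
(e) Suppose that $P_v$ has a special triangle $T=\{x,y,z\}$. By Lemma~\ref{new} and Observation~\ref{back}, $T$ is an octahedral core of $P_0$ whose tips form $\No(v)$. By (d), we may assume that the tip $a$ adjacent to $y$ and $z$ has a boundary neighbour $w\ne v$. Also by (d), $a$ has a neighbour $m\in\No(w)$. By (a) and (c), $m\notin T\cup\No(v)$. Take $v$ and $a$. This exposes $\No(v)\cup\{y,z,m\}$, and we can then collect $y$ and $w$. This is a double reduction, a contradiction. So $\tau(P_v)=0$, and \eqref{basic} gives $\sigma(P_v)\le\sigma(P_0)+2\le1$.

\medskip\noindent
(f) Suppose that a core $T$ has a tip in $\No(v)$. By (a), all its tips are interior. If a boundary vertex $w$ is adjacent to a tip but has no neighbour in $T$, then $T$ is a core of $P_w$ with a boundary tip. This is impossible by (e) and Lemma~\ref{core}. Hence $v$ is the vertex $e$ in the definition of a core, and $\No(v)=\{x,b,c\}$. By (d), $b$ or $c$ has a boundary neighbour $w\ne v$. This vertex has no neighbour in $T$, a contradiction.
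\end{proof}

Two distinct boundary vertices are \emph{linked} if they have a common interior neighbour. By Lemma~\ref{prop}(c) and (d), every boundary vertex is linked to at least two others.

\begin{lemma}\label{link}
Let $v$ and $\ell$ be linked, and let $\No(\ell)=\{u,x,y\}$ with $u\in\No(v)$. Then
\begin{enumerate}
\item $xy\in E(G)$, and
\item in $P_v$, every boundary neighbour of $x$ or $y$ has at most two interior neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, in $P_v$, cut $\ell x$ and collect $\ell$. Then \eqref{count} gives $\sigma(P_v)\ge2$, contrary to Lemma~\ref{prop}(e).

\medskip\noindent
(b) Suppose that a boundary neighbour $z$ of $x$ or $y$ in $P_v$ has at least three interior neighbours there. Starting from $P_v$, take $z$ and collect $\ell$, and let $P'$ be the result. Since $\sigma(P_v)\le1$, \eqref{count} shows that $z$ exposes exactly three vertices, one of which is $x$ or $y$.

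At most one edge is cut between $P_0$ and $P'$. By Observation~\ref{back} and Lemma~\ref{prop}(f),
\begin{equation}\label{notip}
\text{no tip of an octahedral core of $P'$ lies in $\textstyle\bigcup_{b\in B}\No(b)$.}
\end{equation}
By Lemma~\ref{new}, the tips of a special triangle of $P'$ would be the three vertices exposed by $z$. So $P'$ has no special triangle, and \eqref{basic} gives $\sigma(P')\le\sigma(P_v)-1\le0$. Thus $P'$ is tight.

Let $r\ne\ell$ be linked to $v$, and write $\No(r)=\{u',s,t\}$ with $u'\in\No(v)$. Then $r\ne z$, because $r$ has only two interior neighbours in $P_v$. By Lemma~\ref{d3}, both $s$ and $t$ are interior in $P'$. Apply Lemma~\ref{t2} to $r$ in $P'$. By \eqref{notip}, its outcome (b) holds; let $h,p,q,w,w'$ be as described there. By Lemma~\ref{prop}(d) and symmetry, we may assume that $u'$ is adjacent to $s$. As $s$ is still interior, $u'$ was not taken. So $u'$ is a boundary neighbour of $s$ in $P'$, and hence $u'=w$.

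The vertices $s,t,h,p,q$ have the same neighbours in $P_0$ as in $P'$, except possibly for $\ell$. Moreover $d(p)\ge5$, by Lemmas~\ref{d3} and~\ref{d4} applied to $P'$.

Now start again from $P_0$, and take $r$ and then $t$. This exposes $w,s,t,h,q$. Each of $s,h$ has $p$ as its only remaining interior neighbour, so we can collect both. If $w'\in I$, then $w'$ has been exposed as well. If $w'\in B$, then $w'$ has at most one interior neighbour left. That neighbour is not $p$ and has degree at least $5$, so we collect $w'$. In both cases we have a double reduction, a contradiction.
\end{proof}

\section{The final contradiction}\label{sec:final}

Lemma~\ref{link}(b) has two consequences. In its notation, $u$ is a boundary vertex of $P_v$, and it is adjacent to $x$ or $y$ by Lemma~\ref{prop}(d). Therefore
\begin{equation}\label{few}
|\No(u)-\No(v)|\le2\quad\text{for every $v\in B$ and every shared $u\in\No(v)$.}
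\end{equation}
Also, let $w\ne v$ be linked to $\ell$. Either $w$ is adjacent to $u$, or $w$ is adjacent to $x$ or $y$ and so loses an interior neighbour when $v$ is taken. In both cases $w$ is linked to $v$. Hence $B$ splits into classes such that two distinct vertices are linked if and only if they lie in the same class. Since $P_0$ is a counterexample, $I\ne\emptyset$ and so $B\ne\emptyset$. Let $Q$ be one class.

\begin{lemma}\label{hex}
We have $|Q|=3$, say $Q=\{v_1,v_2,v_3\}$. There is a $6$-cycle $u_1m_3u_2m_1u_3m_2u_1$ of interior vertices such that no $m_i$ is shared and
\[
\No(v_1)=\{u_2,m_1,u_3\},\quad\No(v_2)=\{u_3,m_2,u_1\},\quad\No(v_3)=\{u_1,m_3,u_2\}.
\]
\end{lemma}
\begin{proof}
Suppose that all three interior neighbours $u,u',u''$ of some $\ell\in Q$ are shared. Let $v,v',v''$ be further boundary neighbours of them, respectively. These are distinct by Lemma~\ref{prop}(c). By Lemma~\ref{link}(a), $\No(\ell)$ is a triangle. Take $v$ and $\ell$, exposing five vertices. By \eqref{few}, $u$ has no interior neighbour left. Each of $v',v''$ is linked to $v$, and so has lost at least two interior neighbours. Collecting $u,v',v''$ completes a double reduction, a contradiction.

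So every vertex of $Q$ has exactly two shared neighbours. Regard these pairs as the edges of an auxiliary graph. This graph is simple by Lemma~\ref{prop}(c), has minimum degree at least $2$, and has no two disjoint edges. Thus it is a triangle $u_1u_2u_3$. Let $m_i$ be the third interior neighbour of $v_i$. The edges of the $6$-cycle exist by Lemma~\ref{link}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the notation of Lemma~\ref{hex}. First we claim that every vertex $x\in\No(u_2)-\{u_1,u_3,m_1,m_3\}$ is adjacent to $m_1$. If $x$ exists, then applying \eqref{few} to $u_2$ with $v_1$ and with $v_3$ gives $N(u_2)=\{v_1,v_3,m_1,m_3,x\}$. As $x$ is adjacent to neither $v_1$ nor $v_3$, the claim follows from \eqref{two}.

Let $Z=\No(m_1)-\{u_2,u_3\}$, so that $|Z|=d(m_1)-3\ge2$. The vertex $u_2$ has a neighbour in $Z$, since otherwise $u_3$ would separate $\{v_1,u_2\}$ from $Z$ in $G[N(m_1)]$.

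Take $v_1$ and then $m_1$. This exposes $3+|Z|$ vertices. By \eqref{few} and the last two paragraphs, $u_2$ has at most one interior neighbour left, and it lies in $\{m_3,u_1\}$. By symmetry, $u_3$ has at most one left, and it lies in $\{m_2,u_1\}$.

Suppose that $Z$ meets $\{m_2,m_3,u_1\}$. Then one of $v_2,v_3$ also has at most one interior neighbour left. Collect this vertex together with $u_2$ and $u_3$. The required cuts are allowed. Indeed, $m_2,m_3,u_1$ have degree at least $5$, each of $m_2,m_3$ loses at most two edges, and $u_1$ loses three only if it is adjacent to both $u_2$ and $u_3$, in which case $d(u_1)\ge6$. This is a double reduction, a contradiction.

So $m_2,m_3,u_1$ remain interior. Collect $u_2$ and $u_3$, cutting $u_2m_3$ and $u_3m_2$, and let $P'$ be the resulting patch. Here $\mu=5+|Z|$. As this is not a double reduction, $|Z|=2$ and $d(m_1)=5$. By symmetry, $d(m_2)=5$ in $P_0$.

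Our play has $k=2$, $\mu=7$, and $\rho=2$. By Lemma~\ref{new}, a special triangle of $P'$ would contain $m_2$ and $m_3$. It would then also contain their interior neighbour $u_1$, whose degree is at least $5$. So $P'$ has no special triangle, and \eqref{basic} gives $\sigma(P')\le\sigma(P_0)+1\le0$. Thus $P'$ is tight. But in $P'$ the interior vertex $m_2$ has degree $4$ and is adjacent to the boundary vertex $v_2$. This contradicts Lemma~\ref{d4}.
\end{proof}

\section{$4$-connected triangulations}\label{sec:four}

Outcome (b) of Lemma~\ref{t2} does occur, and it supplies our construction. Let $W$ be the following plane graph on nine vertices. Start with a wheel that has a \emph{hub} and a \emph{rim} of length $4$. Surround it by a cycle $p'q'r's'p'$, and join the four rim vertices, in cyclic order, to the two ends of the four edges of this cycle. With the outer cycle completed to a boundary clique, $W$ is a patch with $f=3$ and $\Phi=42$. Like the octahedron, it needs a third of its vertices even when its boundary is already dominated. However, it can be attached along a $4$-cycle instead of a triangle.

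To \emph{plug} a face $pqrsp$ \emph{with axis $pr$}, draw a copy of $W$ inside the face and add the edges
\[
pp',\ qq',\ rr',\ ss',\ pq',\ ps',\ rq',\ rs'.
\]
This triangulates the face. We call the copy of $W$ a \emph{plug}. The only neighbours of $q$ and $s$ in the plug are $q'$ and $s'$, respectively.

To form a \emph{block}, start with a cube that has outer cycle $x_1x_2x_3x_4x_1$, inner cycle $y_1y_2y_3y_4y_1$, and edges $x_iy_i$. Add the diagonals $x_1y_2$ and $x_3y_4$, and plug the three other inner faces as follows:
\begin{align*}
F_0&=y_1y_2y_3y_4y_1\text{ with axis }y_1y_3,\\
F_1&=x_2x_3y_3y_2x_2\text{ with axis }x_2y_3,\\
F_2&=x_4x_1y_1y_4x_4\text{ with axis }x_4y_1.
\end{align*}
A block has $8+27=35$ vertices.

\begin{proof}[Proof of Theorem~\ref{four}]
Draw the prism over a cycle of length $2k$. Fill every second lateral square with a block whose outer cycle is that square, and add a diagonal to each of the other lateral squares. In each of the two remaining faces, add a vertex adjacent to all $2k$ vertices of the face. The result is a plane triangulation $G$ on $35k+2$ vertices that contains $k$ disjoint blocks.

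The prism together with the cubes is bipartite. So every triangle of $G$ contains a diagonal, a plug vertex, or one of the two last vertices. The ends of each diagonal have exactly two common neighbours, and the neighbourhood of each of those vertices induces a cycle. Hence every triangle bounds a face, and $G$ is $4$-connected.

Let $X$ be a connected dominating set. Each plug has a vertex of $X$ on its wheel, because the hub is dominated. As $G[X]$ is connected, $X$ contains a rim vertex $u$ of the plug and a neighbour of $u$ on the cycle $p'q'r's'p'$. Neither of them dominates the rim vertex opposite to $u$, all of whose neighbours lie in the plug. So every plug contains at least three vertices of $X$. By connectivity, $X$ also meets $F_0$, $F_1$, $F_2$, and the outer cycle of every block.

Suppose that some block contains at most $11$ vertices of $X$. Then these are exactly three vertices in each plug, one vertex $x_i$, and one vertex $y_j$. Since $F_1$ and $F_2$ are disjoint, each contains exactly one of $x_i,y_j$. So no plug is adjacent to both $x_i$ and $y_j$, and a path from $y_j$ to $x_i$ in $G[X]$ must be a single edge. This edge is $x_1y_2$ or $x_3y_4$, and by symmetry we may assume that it is $x_1y_2$.

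Now $y_4$ is dominated from the plug in $F_0$ or from the plug in $F_2$. In either case we can label the face $pqrsp$, with axis $pr$, so that $s=y_4$ and $q$ is its only vertex in $X$. Then $s'\in X$, and $G[X]$ has a path from $s'$ to $q'$ inside the plug. Since the plug has only three vertices of $X$, they form the path $s'p'q'$ or $s'r'q'$. Then the hub is not dominated, a contradiction.

Thus every block contains at least $12$ vertices of $X$, and $|X|\ge12k$.
\end{proof}

\end{document}
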